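\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Canonical stability of 3-folds: a short proof]
{A short proof of canonical stability for 3-folds of general type with $p_g\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\up}[1]{\lceil{#1}\rceil}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{exmp}[thm]{Example}

\begin{document}
\begin{abstract}
Let $V$ be a smooth projective 3-fold of general type. We give a short proof of
M.~Chen's theorem that $|5K_V|$ defines a birational map if $p_g\ge 4$, and that
$|6K_V|$ does so if $p_g=3$. The estimates are derived from one inclusion between
two spaces of rational functions on a surface. The proof uses no positivity of
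direct images, no extension theorem and no analysis of special surfaces.
\end{abstract}
\maketitle

\section{\bf Introduction}
We work over ${\mathbb C}$. For a smooth projective 3-fold $V$ of general type,
let $\Phi_m$ be the rational map given by $|mK_V|$, and write
$p_g(V)=h^0(V,K_V)$. The following theorem of M.~Chen
\cite[Theorem 1.2]{Ch03} says how soon $\Phi_m$ becomes birational when
$p_g(V)\ge 3$.

\begin{thm}\label{Main} Let $V$ be a smooth projective 3-fold of general type.

(1) If $p_g(V)=3$, then $\Phi_m$ is birational onto its image for all $m\ge 6$.

(2) If $p_g(V)\ge 4$, then $\Phi_m$ is birational onto its image for all $m\ge 5$.
\end{thm}

Chen restricts $|mK_V|$ to a moving surface $S$ and then to a moving curve $C$
on $S$. Two estimates are needed for the pull-back $L$ of the canonical divisor
of a minimal model: a comparison of $L|_S$ with the canonical divisor of $S$, and
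a lower bound for $\xi=L\cdot C$. Most of the work arises when $|K_V|$ is
composed of a pencil. There \cite{Ch03} treats four cases: irrational pencils,
rational pencils of surfaces with $(K^2,p_g)=(1,2)$, those with
$(K^2,p_g)=(2,3)$, and all others. The proof relies on semipositivity of direct
images, on the freeness of bicanonical systems of surfaces, and on results of
\cite{Ch01} which start an iterative improvement of $\xi$.

Both estimates were sharpened later. The comparison in the form we need
(Lemma \ref{Compare}) was proved asymptotically in \cite[\S3]{Ch07}, by
semipositivity and an induction. It was proved up to $\bQ$-linear equivalence in
\cite[Corollary 2.3]{CCJ}, by Kawamata's extension theorem. For rational pencils
it was proved as an inequality of divisors by Chen, Hu and Jiang
\cite[Lemma 3.3]{CHJ}, who run a relative minimal model program. The bound
$\xi\ge 1$ is reached by an infinite iteration in \cite[\S3]{Ch07} and
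\cite[\S4]{CEW}, and Yu's rounding lemma \cite[Lemma 2.4]{Yu} gives it in one
step. Accounts of the method in its current form are in \cite[\S2]{CHP} and
\cite[\S2]{Yu}.

We keep Chen's restriction to a surface and a curve. In particular,
Proposition \ref{Restrict} and Theorem \ref{Key} are versions of the steps of
\cite[Theorem 2.6]{Ch03}, combined with a variant of Yu's lemma, and we prove
them in full. The point which seems to be new is that the comparison needs no
further input from dimension three. It follows from the inclusion in
Proposition \ref{Restrict}, which is needed anyway, by Serre's theorem and the
Hodge index theorem. This gives it for actual divisors and for pencils of any
genus. A pencil with $p_g(S)=1$ is then settled at once by Bombieri's
tricanonical theorem, and one computation covers all pencils with
$p_g(S)\ge 2$. Apart from textbook facts, we quote only the existence of
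canonical models, the Kawamata--Viehweg vanishing theorem and that theorem of
Bombieri.

\begin{exmp} Neither bound can be lowered. The general hypersurfaces
$X_{12}\subset\bP(1,1,1,2,6)$ and $X_{10}\subset\bP(1,1,1,1,5)$ of \cite{IF} have
canonical sheaf $\OO(1)$, with $p_g=3$ and $p_g=4$ respectively. The map $\Phi_5$
of the first and the map $\Phi_4$ of the second factor through the double cover
which forgets the last coordinate.
\end{exmp}

\section{\bf The general method}
Inequalities between $\bQ$-divisors are always meant coefficient by coefficient.
We write $\sim$ for linear and $\equiv$ for numerical equivalence. For a
$\bQ$-divisor $D$ on $Y$, we regard
$$H^0(Y,D)=\{f\in{\mathbb C}(Y)^*\mid \dv f+D\ge 0\}\cup\{0\}$$
as a space of rational functions. A linear system is called \emph{birational} if
its rational map is birational onto the image.

\begin{setup}\label{Facts}{\bf Curves and surfaces.} We use two classical facts.

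(2.1.1) On a smooth curve $C$ of genus $\ge 2$, the system $|K_C+D|$ is non-empty
if $\deg D\ge 1$, free if $\deg D\ge 2$, and very ample if $\deg D\ge 3$.

(2.1.2) If $S_0$ is a minimal surface of general type with $p_g(S_0)=1$, then
$|3K_{S_0}|$ is birational \cite[Main Theorem]{Bom}.
\end{setup}

\begin{setup}\label{Van}{\bf Vanishing.} Let $N$ be a nef and big $\bQ$-divisor
on a smooth projective variety $Y$. Suppose that the fractional part of $N$ has
simple normal crossing support \cite{Ka,Vi}, or that $Y$ is a surface \cite{Sa}.
Then $H^1(Y,K_Y+\up{N})=0$. Hence, for any smooth and possibly disconnected
divisor $T$, the restriction
$$H^0(Y,K_Y+\up{N}+T)\longrightarrow H^0(T,K_T+\up{N}|_T)$$
is surjective.
\end{setup}

\begin{setup}\label{BP}{\bf The Tankeev--Matsuki principle.} Let $T$ be a general
member of a free linear system $\Lambda$ of positive dimension on $Y$, and let
$D$ be a divisor with $|D-T|\neq\emptyset$. Suppose that $|D|$ maps each
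component of $T$ birationally, and that distinct components have distinct images.
Then $|D|$ is birational. Indeed, the map of $\Lambda$ factors through the map of
$|D|$, so on a dense open subset of $Y$ a general $T$ is a union of fibers of the
latter.
\end{setup}

\begin{setup}\label{Setup}{\bf Set up.} Assume $p_g(V)\ge 2$ and put
$d=\dim\Phi_1(V)$. Let $X$ be the canonical model of $V$ \cite{Mo,KM}, so that
$X$ has canonical singularities and $K_X$ is ample. After blowing up $V$, we have
a birational morphism $\pi:V\to X$, and $|K_V|=|M|+Z$ where $|M|$ is free and the
fixed part $Z$ has simple normal crossing support. Fix a general member $M$, and
fix the divisors
$$K_V=M+Z,\qquad K_X=\pi_*K_V,\qquad L=\pi^*K_X.$$
Then $L$ is effective, nef and big, and $K_V-L$ is effective and exceptional.
Since no component of $M$ is exceptional,
$$M\le L\le K_V.$$

Let $M'$ be a second general member of $|M|$. It is smooth; let $p$ be the number
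of its components and let $S$ be any one of them. If $d\ge 2$, then $p=1$ by
Bertini's theorem. If $d=1$, then the components are fibers of the Stein
factorization of $\Phi_1$, so $M|_S=0$ and $p\ge\deg\Phi_1(V)\ge p_g(V)-1$. In
both cases
$$M\equiv pS,\qquad \tfrac1pM|_S=M|_S.$$
Since $S$ is general, $\pi|_S$ is birational onto its image. Put
$$L_S=L|_S,\qquad K_S=(K_V+M)|_S.$$
Then $L_S$ is nef and big, $K_S$ is a canonical divisor of $S$, and
$0\le L_S\le K_S$. In particular $S$ is of general type and $p_g(S)\ge 1$.
Finally, for $m\ge 3$, put
$$t_m=m-1-\tfrac1p,\qquad A_m=K_S+\up{t_mL_S}.$$
\end{setup}

\begin{prop}\label{Restrict} For every $m\ge 3$,
\begin{equation}\label{star}\tag{$*$}
H^0(S,A_m)\subset H^0(S,mL_S).
\end{equation}
If $|A_m|$ is birational on every component $S$ of $M'$, then $\Phi_m$ is
birational.
\end{prop}
\begin{proof}
The $\bQ$-divisor $N=t_mL+\frac1pM-S\equiv t_mL$ is nef and big, and its
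fractional part is supported on $M+Z$. The divisor
$$D=K_V+\up{N}+S=K_V+\up{(m-1)L-\tfrac1p(L-M)}$$
does not have $S$ as a component, and it satisfies $D\le mK_V$ and
$D|_S\ge A_m$. So, by \ref{Van}, every non-zero element of $H^0(S,A_m)$ is the
restriction of some $f\in H^0(V,mK_V)$. Push the inequality $\dv f+mK_V\ge 0$
down to $X$ and pull it back. This gives $\dv f+mL\ge 0$, and restricting to $S$
proves \eqref{star}.

We have also shown that $\Phi_m$ is birational on $S$ whenever $|A_m|$ is. Let
$S_1,\dots,S_p$ be the components of $M'$. By \ref{Van}, the map
$$H^0(V,K_V+\up{L}+M')\longrightarrow
\bigoplus_i H^0(S_i,K_{S_i}+\up{L}|_{S_i})$$
is onto. Each summand is non-zero, because its divisor is effective. As
$M'\sim M$ and $K_V+\up{L}+M\le mK_V$, the $S_i$ have distinct images under
$\Phi_m$. Now apply \ref{BP}.
\end{proof}

Let $\sigma:S\to S_0$ be the morphism to the minimal model, and put
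$P=\sigma^*\sigma_*K_S$. Thus $P$ is nef, $P\sim\sigma^*K_{S_0}$ and
$0\le P\le K_S$.

\begin{lem}\label{Compare} We have $P\le(1+\frac1p)L_S$.
\end{lem}
\begin{proof}
Put $W=(1+\frac1p)L_S-P$, so that $W\ge mL_S-A_m$ for all $m\ge3$. Let $\Gamma$
be an irreducible curve with $L_S\cdot\Gamma>0$, that is, a curve not contracted
by $\nu=\pi|_S$. Choose $r>0$ with $rK_X$ Cartier, and let $m=3+nr$ with
$n\gg0$. By Serre's theorem, the sheaf
$$\nu_*\OO_S(A_m)=\nu_*\OO_S(A_3)\otimes\OO_X(nrK_X)$$
is globally generated. Since $\nu$ is finite over the generic point of
$\nu(\Gamma)$, some section of $\OO_S(A_m)$ does not vanish along $\Gamma$. In
other words, there is $f\in H^0(S,A_m)$ such that $\dv f+A_m$ has coefficient $0$
along $\Gamma$. By \eqref{star}, $\dv f+mL_S\ge 0$. Hence $mL_S-A_m$, and so also
$W$, has coefficient $\ge 0$ along $\Gamma$.

Write $W=W_+-W_-$, with $W_\pm$ effective and without common components. We have
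just shown that $L_S\cdot W_-=0$. Therefore
$$W_-^2=W_+\cdot W_--W\cdot W_-=W_+\cdot W_-+P\cdot W_-\ge 0.$$
Since $L_S^2>0$, the Hodge index theorem gives $W_-\equiv 0$. Hence $W_-=0$.
\end{proof}

{}From now on we allow $S$ to be blown up. We then replace $L_S$ and $P$ by their
pull-backs, and $K_S$ by the divisor of the same 2-form. This leaves
$H^0(S,mL_S)$ unchanged. It can only shrink $H^0(S,A_m)$, because the new $A_m$
pushes forward to the old one. So Proposition \ref{Restrict} and
Lemma \ref{Compare} remain true.

\begin{thm}\label{Key} Let $\Lambda$ be a free linear system of positive
dimension on $S$, whose general member $G$ satisfies $|K_S-G|\neq\emptyset$. Let
$c>0$ be a rational number such that $cL_S-G$ is numerically equivalent to an
effective $\bQ$-divisor. Let $e$ be the number of components of $G$, let $C$ be
one of them, and put
$$b=c/e,\qquad \xi=L_S\cdot C.$$

(i) If $k\ge 2$ is an integer and $\frac1p+b\le k$, then $\xi\ge 2/k$.

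(ii) If $m\ge 3$, $t_m>c$ and $(t_m-b)\xi>2$, then $|A_m|$ is birational.
\end{thm}
\begin{proof}
Fix an effective $H\equiv cL_S-G$, and then take $G$ general. Its components are
smooth, disjoint, nef and numerically equivalent, and none lies in the support of
$K_S+H$. They have genus $\ge 2$ because $S$ is of general type, and $\xi>0$
because $L_S$ is big.

Let $T$ be a sum of $j$ of these components, and suppose $t_m>jb$. Then
$$N=t_mL_S-\tfrac jeH-T\equiv(t_m-jb)L_S$$
is nef and big. Put
$$B=K_S+\up{N}+T=K_S+\up{t_mL_S-\tfrac jeH}\le A_m.$$
By \ref{Van}, we have a surjection
\begin{equation}\label{onto}\tag{$**$}
H^0(S,B)\longrightarrow\bigoplus_{C\subset T}H^0(C,B|_C).
\end{equation}
Here $B|_C\sim K_C+\up{N}|_C$, and $\up{N}\cdot C\ge(t_m-jb)\xi>0$ since $C$ is
nef.

(i) Take $T=C$ and $m\gg 0$. By \eqref{onto} and \eqref{star},
$$H^0(C,B|_C)\subset H^0(C,mL_S|_C).$$
The system of $B|_C$ is free by (2.1.1), so $B|_C\le mL_S|_C$. Taking degrees and
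using $t_m-b\ge m-1-k$, we get
$$m\xi\ge 2+\up{(m-1-k)\xi}\qquad\text{for all } m\gg 0.$$
We may assume $\xi<1$. Then the sequence $\up{n\xi}$ cannot eventually increase
at every step, so $\up{(m-1-k)\xi}=\up{(m-k)\xi}$ for infinitely many $m$. For a
large such $m$ we obtain $m\xi\ge 2+(m-k)\xi$, that is, $k\xi\ge 2$.

(ii) Use \eqref{onto} and (2.1.1) twice. With $T=G$, they show that $|A_m|$ sends
distinct components of $G$ to distinct images. With $T=C$, they show that it maps
each component birationally. Since $A_m\ge K_S$, we have $|A_m-G|\neq\emptyset$,
and \ref{BP} applies.
\end{proof}

\section{\bf Proof of the main theorem}
Keep the notation of \ref{Setup}. In this section we assume that either
$p_g(V)=3$ and $m\ge 6$, or $p_g(V)\ge 4$ and $m\ge 5$.

\begin{thm}\label{T1} If $d\ge 2$, then $|A_m|$ is birational.
\end{thm}
\begin{proof}
Here $p=1$. Let $\Lambda$ be the restriction of $|M|$ to $S$. Since
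$M|_S\le L_S\le K_S$, Theorem \ref{Key} applies with $c=1$. As $t_m=m-2>c$, it is
enough to check that $(t_m-b)\xi>2$.

If $d=3$, then $\Lambda$ defines a non-constant morphism on $C$, which is not a
rational curve. So $\xi\ge G\cdot C\ge 2$ and $(t_m-b)\xi\ge 4$.

If $d=2$, then $\xi\ge 1$ by Theorem \ref{Key}(i) with $k=2$. The curve $G$ maps
onto a general codimension two linear section of the surface $\Phi_1(V)$, so
$e\ge\deg\Phi_1(V)\ge p_g(V)-2$. Hence
\[(t_m-b)\xi\ge m-2-\frac{1}{p_g(V)-2}>2.\qedhere\]
\end{proof}

\begin{thm}\label{T2} If $d=1$, then $|A_m|$ is birational.
\end{thm}
\begin{proof}
Here $p\ge p_g(V)-1\ge 2$. Put $c=1+\frac1p$. Then $t_m\ge\frac72>2c$, and
$cL_S\ge P$ by Lemma \ref{Compare}. Thus $A_m\ge 3P$, and (2.1.2) settles the
case $p_g(S)=1$.

If $p_g(S)\ge 2$, blow up $S$ so that the movable part $\Lambda$ of $|P|$ is
free. Theorem \ref{Key} applies to $\Lambda$ and $c$. Since
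$\frac1p+b\le 1+\frac2p\le 2$, part (i) gives $\xi\ge 1$. Hence
$$(t_m-b)\xi\ge m-2-\frac{2}{p_g(V)-1}>2,$$
and part (ii) finishes the proof.
\end{proof}

By Proposition \ref{Restrict}, Theorem \ref{Main} follows from Theorems \ref{T1}
and \ref{T2}.

\section{\bf Application to the case $p_g=2$}
The same argument recovers the bound of \cite[\S4]{Ch03}.

\begin{thm} If $V$ is a smooth projective 3-fold of general type with $p_g(V)=2$,
then $\Phi_m$ is birational onto its image for all $m\ge 8$.
\end{thm}
\begin{proof}
We have $d=1$, $c=1+\frac1p\le 2$ and $t_m\ge 6>2c$. So $A_m\ge 3P$, which again
settles the case $p_g(S)=1$. Otherwise take $\Lambda$ as in the proof of
Theorem \ref{T2}. Theorem \ref{Key}(i) with $k=3$ gives $\xi\ge\frac23$, so
$(t_m-b)\xi\ge\frac83>2$. We conclude by Theorem \ref{Key}(ii) and
Proposition \ref{Restrict}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bom} E. Bombieri, {\em Canonical models of surfaces of general type},
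Publ. Math. I.H.E.S. {\bf 42} (1973), 171--219.
\bibitem{CCJ} J. A. Chen, M. Chen, C. Jiang, {\em The Noether inequality for
algebraic 3-folds} (with an appendix by J. Koll\'ar), Duke Math. J. {\bf 169}
(2020), 1603--1645.
\bibitem{Ch01} M. Chen, {\em Canonical stability in terms of singularity index
for algebraic threefolds}, Math. Proc. Camb. Phil. Soc. {\bf 131} (2001),
241--264.
\bibitem{Ch03} M. Chen, {\em Canonical stability of 3-folds of general type with
$p_g\ge 3$}, Internat. J. Math. {\bf 14} (2003), 515--528; arXiv:math/0211251.
\bibitem{Ch07} M. Chen, {\em A sharp lower bound for the canonical volume of
3-folds of general type}, Math. Ann. {\bf 337} (2007), 887--908.
\bibitem{CEW} M. Chen, L. Esser, C. Wang, {\em On explicit birational geometry
for minimal $n$-folds of canonical dimension $n-1$}, arXiv:2201.08966.
\bibitem{CHJ} M. Chen, Y. Hu, C. Jiang, {\em The Noether inequality for
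threefolds and three moduli spaces with minimal volumes}, arXiv:2407.01276.
\bibitem{CHP} M. Chen, Y. Hu, M. Penegini, {\em On projective threefolds of
general type with small positive geometric genus}, arXiv:1710.07799.
\bibitem{IF} A. R. Iano-Fletcher, {\em Working with weighted complete
intersections}, in: Explicit birational geometry of 3-folds, London Math. Soc.
Lecture Note Ser. {\bf 281} (2000), 101--173.
\bibitem{Ka} Y. Kawamata, {\em A generalization of Kodaira--Ramanujam's vanishing
theorem}, Math. Ann. {\bf 261} (1982), 43--46.
\bibitem{KM} J. Koll\'ar, S. Mori, {\em Birational geometry of algebraic
varieties}, Cambridge Univ. Press, 1998.
\bibitem{Mo} S. Mori, {\em Flip theorem and the existence of minimal models for
3-folds}, J. Amer. Math. Soc. {\bf 1} (1988), 117--253.
\bibitem{Sa} F. Sakai, {\em Weil divisors on normal surfaces}, Duke Math. J.
{\bf 51} (1984), 877--887.
\bibitem{Vi} E. Viehweg, {\em Vanishing theorems}, J. reine angew. Math.
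{\bf 335} (1982), 1--8.
\bibitem{Yu} Z. Yu, {\em Fourteenth-canonical birationality of threefolds with
positive geometric genus}, arXiv:2611.12717.
\end{thebibliography}
\end{document}
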